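\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kr}{K_r^{(k)}}
\newcommand{\Hnp}{H^{(k)}(n,p)}

\begin{document}

\title{Clique-factors in randomly perturbed hypergraphs of larger minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Han, Morris and Sun proved that, for large $r$, adding random edges with probability $Cn^{-(r-1)/\binom rk}$ to a $k$-uniform hypergraph of minimum codegree $\alpha n$ creates a $K_r^{(k)}$-factor. We determine how the exponent improves as $\alpha$ grows. For $r>k\ge3$ and $s/r<\alpha<(s+1)/r$, we show that the threshold is $n^{-(r-s-1)/\binom{r-s}{k}}$ whenever $s=0$, or $k=3$ and $s\le r/10$, or $k\le s\le k!\,r/k^{k+3}$. This is a hypergraph analogue of a theorem of Han, Morris and Treglown. The constant $1/10$ cannot be replaced by $0.109$, and for $k\ge4$ the formula can fail when $1\le s\le k-2$. For large $r$ we also prove the corresponding formula under a minimum vertex degree condition, at every density below $k!/k^k$. The constant $k!/k^k$ is best possible.
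\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices, and $\Kr$ is the complete $k$-graph on $r$ vertices. A \emph{$\Kr$-factor} of an $n$-vertex $k$-graph is a partition of its vertex set into $r$-sets that span cliques. When looking for one, we always assume that $r$ divides $n$. We study the trade-off between two resources that force such a factor: minimum degree and random edges.

\subsection{Graphs and hypergraphs}
Let $\delta_\ell(H)$ be the least number of edges of $H$ containing a set of $\ell$ vertices. The cases $\ell=k-1$ and $\ell=1$ are the \emph{minimum codegree} and the \emph{minimum vertex degree}. The minimum degree forcing a clique-factor in a graph was found by Hajnal and Szemer\'edi~\cite{HS}. Keevash and Mycroft~\cite{KM} found the exact codegree for $K_4^{(3)}$, but the general hypergraph problem is open; see~\cite{DHLP} for recent bounds.

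\subsection{Random (hyper)graphs}
In the random $k$-graph $\Hnp$, the $k$-sets appear independently with probability $p$. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$. For a $k$-graph $F$ and an integer $q\ge2$, put
\[
d^*(F)=\max_{X\subseteq V(F),\,|X|\ge2}\frac{e(F[X])}{|X|-1},\qquad d_q=\frac{\binom qk}{q-1}.
\]
Linearly many disjoint copies of $K_q^{(k)}$ appear when $p$ has order $n^{-1/d_q}$. Johansson, Kahn and Vu~\cite{JKV} showed that a $\Kr$-factor appears at order $n^{-1/d_r}(\log n)^{1/\binom rk}$.

\subsection{Randomly perturbed (hyper)graphs}
Following Bohman, Frieze and Martin~\cite{BFM}, we consider $H\cup\Hnp$, where $H$ is a given $k$-graph on the same $n$ vertices. Fix $k$, $r$ and a minimum degree condition. We call $n^{-1/d}$ \emph{sufficient} if there is $C>0$ such that, for $p\ge Cn^{-1/d}$ and every sequence of $k$-graphs $H$ satisfying the condition, $H\cup\Hnp$ a.a.s.\ has a $\Kr$-factor. We call it \emph{necessary} if, for some $c>0$ and some such sequence, there is a.a.s.\ no factor when $p\le cn^{-1/d}$. If both hold, it is \emph{the threshold}.

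For graphs, the threshold drops each time the minimum degree passes a multiple of $n/r$.

\begin{theorem}[Balogh, Treglown and Wagner~\cite{BTW}; Han, Morris and Treglown~\cite{HMT}]\label{thm:HMT}
Let $k=2$, let $0\le s\le r-2$ be an integer, and let $s/r<\alpha<(s+1)/r$. The threshold for $\delta_1(H)\ge\alpha n$ is $n^{-1/d_{r-s}}=n^{-2/(r-s)}$.
\end{theorem}

The transition points $\alpha=s/r$ were settled in~\cite{AKR,AKRT,BPSS}. For hypergraphs, Chang, Han, Kohayakawa, Morris and Mota~\cite{CHKMM} treated perfect matchings ($r=k$) and several other factors. The following result covers the first interval for large cliques.

\begin{theorem}[Chang, Han, Morris and Sun~\cite{CHMS}]\label{thm:CHMS}
Let $k\ge3$, $\alpha>0$ and $r\ge r_0(k)$, where $r_0(3)=4$. Then $n^{-1/d_r}$ is sufficient for $\delta_{k-1}(H)\ge\alpha n$. It is the threshold if $\alpha<1/r$.
\end{theorem}

They also handled four further pairs $(k,r)$ and conjectured that $r$ need not be large. Our first result determines the threshold in the subsequent intervals, where it is polynomially smaller. Throughout, $\pi_k=k!/k^k$.

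\begin{theorem}[Main result: codegree]\label{thm:co}
Let $r>k\ge3$ and $s\ge0$ be integers, let $\alpha>s/r$, and assume one of the following:
\begin{itemize}
\item[(i)] $s=0$;
\item[(ii)] $k=3$ and $1\le s\le r/10$;
\item[(iii)] $1\le s\le\pi_kr/k^3$ and $\alpha r>\frac{k}{k+1}(s+1)$. The last inequality is automatic if $s\ge k$.
\end{itemize}
Then $n^{-1/d_{r-s}}$ is sufficient for $\delta_{k-1}(H)\ge\alpha n$. It is the threshold if $\alpha<(s+1)/r$.
\end{theorem}

Thus for $3$-graphs, every $r\ge4$ and every $\alpha\le1/10$ with $\alpha r\notin\mathbb Z$, the threshold is $n^{-6/(q(q-2))}$, where $q=\lceil(1-\alpha)r\rceil$. Case~(i), together with~\cite{CHKMM}, gives the conjecture of~\cite{CHMS}. It is a by-product here, and the work lies in the cases $s\ge1$.

The lower bound comes from the \emph{space barrier}, the $k$-graph whose non-edges are the $k$-subsets of one set $B$. It forces linearly many cliques to contain at least $\lceil r|B|/n\rceil$ vertices of $B$. For vertex degree and large cliques, we find exactly how far this construction remains extremal.

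\begin{theorem}[Main result: vertex degree]\label{thm:ver}
Let $r>k\ge3$ and $0<\delta<1$. Put $\beta_\delta=(1-\delta)^{1/(k-1)}$ and $q=\lceil\beta_\delta r\rceil$, and consider the condition $\delta_1(H)\ge\delta\binom{n-1}{k-1}$.
\begin{itemize}
\item[(i)] If $\delta<\pi_k$, $r\ge r_0(k,\delta)$ and $\beta_\delta r\notin\mathbb Z$, then the threshold is $n^{-1/d_q}$.
\item[(ii)] For every $\delta$, every $\eps>0$ and $r\ge r_0(k,\delta,\eps)$, the function $n^{-1/d_q}$ is necessary and $n^{-1/((1+\eps)d_q)}$ is sufficient.
\item[(iii)] For every $\delta$ and $r$, the function $n^{-1/d_r}$ is sufficient.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:HMT} suggests that the space barrier might always give the threshold away from the transition points. This is false.

\begin{proposition}\label{prop:limits}
In each of the following cases, $n^{-1/d}$ is necessary for some $d>d_q$.
\begin{itemize}
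\item[(i)] The condition is $\delta_2(H)\ge\alpha n$, where $k=3$, $0.108\le\alpha<1/4$, $r\ge r_0(\alpha)$ and $q=\lceil(1-\alpha)r\rceil$.
\item[(ii)] The condition is $\delta_{k-1}(H)\ge\alpha n$, where $k\ge4$, $1\le s\le k-2$, $r\ge r_0(k)$, $q=r-s$ and $s<\alpha r<s+\eps_k$, for a suitable $\eps_k>0$.
\item[(iii)] The setting is that of Theorem~\ref{thm:ver}, $\delta$ is any number in $(\pi_k,1)$ outside a countable set, and $r$ lies in an infinite set, depending on $\delta$, of integers with $\beta_\delta r\notin\mathbb Z$.
\end{itemize}
\end{proposition}

\medskip
\textbf{Organization:} Section~\ref{s2} states a reduction to a deterministic problem. Section~\ref{s3} collects tools and Section~\ref{s4} contains the absorbing lemma. We solve the deterministic problem in Section~\ref{s5}, and complete all proofs in Section~\ref{s6}.

\section{Overview and Notation}\label{s2}

\subsection{Proof ideas}
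Each clique of the factor takes a subgraph $D$ from $H$ and the complement $\overline D$ from $\Hnp$. At $p=Cn^{-1/d}$ we can afford any $D$ with $d^*(\overline D)\le d$.

For an $m$-vertex $k$-graph $J$, put $\hat\delta_\ell(J)=(k-\ell)!\,\delta_\ell(J)/m^{k-\ell}$, and write $\bar w$ for the mean of a function $w$ on $V(J)$.

\begin{definition}
A \emph{template} in $J$ is a $k$-graph $D$ on $[r]=\{1,\dots,r\}$ with a map $\sigma\colon[r]\to V(J)$, not necessarily injective, that sends edges onto edges. Its \emph{cost} is $d^*(\overline D)$, and its \emph{weight} under $w$ is $\sum_iw(\sigma(i))$.

A triple $(\ell,\alpha',d)$ is \emph{feasible} if, for every $\eps>0$, every sufficiently large $k$-graph $J$ with $\hat\delta_\ell(J)\ge\alpha'$ has the following properties.
\begin{itemize}
\item[(F1)] There is a template of cost less than $d$ in which $D$ has an isolated vertex.
\item[(F2)] For every $w\colon V(J)\to[0,1]$, some template has cost at most $d$ and weight at most $r\bar w+\eps$.
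\end{itemize}
\end{definition}

\begin{theorem}\label{thm:red}
If $(\ell,\alpha',d)$ is feasible and $\alpha>\alpha'$, then $n^{-1/d}$ is sufficient for $\hat\delta_\ell(H)\ge\alpha$.
\end{theorem}

Property (F1) yields an absorbing set. Property (F2) is dual to the existence of an almost perfect fractional tiling. To verify them we use two basic kinds of template. The first is a complete $k$-partite $k$-graph; the idea that it saves about a $\pi_k$ proportion of the edges of a clique is from~\cite{CHMS}. The second repeats one vertex. A vertex whose link has density $\lambda$ may be repeated about $s/\lambda$ times within the weight budget. For small $s/r$ this saves about $s\binom r{k-1}$ edges, while only about $(1-1/k)s\binom r{k-1}$ are needed.

Duality is used in a similar way in~\cite{KM}, and the passage through homomorphisms into small random subgraphs follows Lang~\cite{Lang}. The absorbing lemma uses spread measures, which also appear in~\cite{AKR}. Its maximization step is modelled on~\cite{ALWZ}, and its step from vertices to edges is from~\cite{KMP,PSSS}.

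\subsection{Notation}
We write $\Delta(F)$ for the maximum vertex degree of $F$. For a $k$-graph $J$ on $V$ and $U\subseteq V$, let $\mu(U)=|U|/|V|$ and $\int_Uf=|V|^{-1}\sum_{x\in U}f(x)$. Let $\lambda_U(x)$ be the probability that $x$ and $k-1$ independent uniform vertices of $U$ form an edge. A tuple with a repeated vertex counts as a non-edge, so $\hat\delta_1(J)=\min_x\lambda_V(x)$. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$.

\section{Preliminaries}\label{s3}

\subsection{Standard tools}
McDiarmid's inequality~\cite{McD} says that if a function $f$ of $N$ independent variables changes by at most $L$ when one variable changes, then $\mathbb P(|f-\mathbb Ef|\ge x)\le2\exp(-2x^2/(NL^2))$.

Janson's inequality~\cite[Theorem 2.14]{JLR} concerns the number $Y$ of sets in a list $E_1,E_2,\dots$ of edge sets that are contained in $\Hnp$. It gives $\mathbb P(Y=0)\le\exp(-(\mathbb EY)^2/(2\Sigma))$, where $\Sigma$ is the sum of $p^{|E_i\cup E_j|}$ over all $(i,j)$ with $E_i\cap E_j\ne\emptyset$.

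\begin{theorem}[Frankston, Kahn, Narayanan and Park~\cite{FKNP}; see {\cite[Theorem 1.2]{PSSS}}]\label{thm:FKNP}
There is a constant $K_0$ with the following property. Let $\Gamma$ be a random subset of a finite set $Z$ such that $\mathbb P(T\subseteq\Gamma)\le\theta^{|T|}$ for all $T\subseteq Z$. If the elements of $Z$ are kept independently with probability at least $K_0\theta\log|Z|$, then the kept set contains a possible value of $\Gamma$ with probability tending to $1$ as $|Z|\to\infty$.
\end{theorem}

In an $r$-graph, the \emph{density} of disjoint sets $V_1,\dots,V_r$ is the proportion of their transversals that are edges. The sets are \emph{$\eps$-regular} if passing to subsets of sizes at least $\eps|V_i|$ changes the density by at most $\eps$.

\begin{lemma}[Weak regularity lemma~\cite{Chung}]\label{lem:reg}
For all $r$ and $\eps>0$ there is $T$ such that every sufficiently large $n$-vertex $r$-graph has a vertex partition $V_0,\dots,V_t$ with $1/\eps\le t\le T$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|$, in which all but $\eps t^r$ of the $r$-sets of the parts $V_1,\dots,V_t$ are $\eps$-regular.
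\end{lemma}

\subsection{The cost of a template}
The sequence $d_q=q(q-2)\cdots(q-k+1)/k!$ is strictly increasing for $q\ge k$. For $q\ge k$ and $u\ge0$, define
\begin{equation}\label{eq:phi}
\phi_q(u)=\binom{q+u}k-d_q(q+u-1)=\sum_{i=0}^{u-1}\left(\binom{q+i}{k-1}-d_q\right)\le u\left(\binom{q+u-1}{k-1}-d_q\right).
\end{equation}
The function $\phi_q$ is convex and $\phi_q(0)=0$. For a $(k-1)$-graph $F$, let $F*j$ be the $k$-graph on $V(F)$ and $j$ new vertices whose edges consist of an edge of $F$ and one new vertex.

\begin{lemma}\label{lem:cost}
Let $q\ge k$ and $s\ge0$, and let $D$ be a $k$-graph on $q+s$ vertices.
\begin{itemize}
\item[(i)] If $D=F*j$ with $j\ge s\ge1$, $s\Delta(F)\le e(F)$ and $je(F)\ge\phi_q(s)$, then $d^*(\overline D)\le d_q$.
\item[(ii)] If $D$ consists of a complete $k$-partite $k$-graph with classes larger than $s$ and some isolated vertices, and $e(D)>\phi_q(s)$, then $d^*(\overline D)<d_q$.
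\end{itemize}
\end{lemma}

\begin{proof}
Sets of fewer than $q$ vertices give a ratio less than $d_q$. For $|X|=q+u$ with $0\le u\le s$, we need $e(D[X])\ge\phi_q(u)$, with strict inequality in~(ii). This is clear if $s=0$. Otherwise $\Delta(D)\le e(D)/s$ in both cases, so
\[
e(D[X])\ge e(D)-(s-u)\Delta(D)\ge\frac us\,e(D)\ge\frac us\,\phi_q(s)\ge\phi_q(u).
\]
In (ii), the second inequality is strict for $u=0$ and the third is strict for $u>0$.
\end{proof}

\subsection{From one template to many copies}

\begin{lemma}\label{lem:super}
Let $(\ell,\alpha',d)$ be feasible, $\alpha>\alpha'$ and $\eps>0$. There is $\eta>0$ such that every sufficiently large $n$-vertex $k$-graph $H$ with $\hat\delta_\ell(H)\ge\alpha$ has the following properties.
\begin{itemize}
\item[(i)] Some $k$-graph $D$ on $[r]$, with $r$ isolated and $d^*(\overline D)<d$, has at least $\eta n^r$ embeddings in $H$.
\item[(ii)] For every $w\colon V(H)\to[0,1]$, at least $\eta n^r$ of the $r$-sets $S$ satisfy $d^*(\overline H[S])\le d$ and $\sum_{x\in S}w(x)\le r\bar w+\eps$.
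\end{itemize}
\end{lemma}

\begin{proof}
We prove (ii). Let $L=\lceil3r/\eps\rceil$, and obtain $w'$ by rounding $w$ up to multiples of $1/L$. Take $m$ independent uniform vertices, where $m$ is a large constant. By McDiarmid's inequality and a union bound over $\ell$-sets, with probability at least $1/2$ they are distinct, induce a $k$-graph with $\hat\delta_\ell\ge\alpha'$, and have mean $w'$-weight at most $\bar w+2/L$. By pigeonhole, a family $\mathcal P$ of $\eta_0n^m$ such tuples all give the same labelled $k$-graph $J$ on $[m]$ and the same rounded weights. Here $\eta_0>0$ does not depend on $H$ or $w$. By (F2), $J$ has a template $(D,\sigma)$ of cost at most $d$ and $w'$-weight at most $r\bar w+\eps$.

Choose independent uniform vertices $x_{i,a}$ for $i\in[m]$ and $a\in[r]$. Applying Jensen's inequality to one coordinate at a time shows that, with probability at least $\eta_0^{r^m}$, all the tuples $(x_{1,a_1},\dots,x_{m,a_m})$ lie in $\mathcal P$. In that event, the uniformly random map $a\mapsto x_{\sigma(a),a}$ sends edges of $D$ onto edges of $H$ and has $w$-weight at most $r\bar w+\eps$. Only $O(n^{r-1})$ maps are non-injective, so (ii) follows. The same argument with (F1) gives (i).
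\end{proof}

\section{The absorbing lemma}\label{s4}

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Let $D$ be a $k$-graph on $[r]$ in which $r$ is isolated, and put $d'=d^*(\overline D)$. Let $0<\gamma\le\eta/(2r^2)$, and let $H$ be a sufficiently large $n$-vertex $k$-graph with at least $\eta n^r$ embeddings of $D$. Then there are an integer $j\in[\gamma n/3,\gamma n]$ and a set $W$ of $(r-1)j$ vertices with the following property. If $U\subseteq V(H)\setminus W$ has size $j$ and $p\ge n^{-1/d'}\log^2n$, then $W\cup U$ has a $\Kr$-factor in $H\cup\Hnp$ with probability $1-o(1)$, uniformly in $U$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of embeddings of $D-r$ in $H$, so $|\mathcal Q|\ge\eta n^{r-1}$. For a set $X$ of size $(r-1)i$, let $N(X)$ count the sequences of $i$ members of $\mathcal Q$ whose images partition $X$. Put $j_0=\lfloor\gamma n\rfloor$ and take $c\ll\gamma,\eta$. Among all such sets with $0\le i\le j_0$, let $W$ maximize $N(X)/(cn^{r-1})^i$, and write $|W|=(r-1)j$.

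A greedy choice gives at least $(\eta n^{r-1}/2)^{j_0}$ sequences of $j_0$ disjoint members of $\mathcal Q$. So the maximum is at least $2^{-n}(\eta/(2c))^{j_0}>c^{-j_0/2}$. It is also at most $c^{-j}$, and hence $j>j_0/2$.

Let $(Q_1,\dots,Q_j)$ be a uniformly random sequence counted by $N(W)$. By maximality, any $i$ specified terms take specified values with probability at most $(cn^{r-1})^{-i}$. Now specify $h$ individual coordinates, lying in $i\le h$ terms. Summing over the other coordinates of these terms bounds the probability by
\[
n^{(r-1)i-h}(cn^{r-1})^{-i}\le(cn)^{-h}.
\]
Independently, order $U$ at random as $u_1,\dots,u_j$. Define a bijection $\psi\colon[j]\times[r]\to W\cup U$ by $\psi(i,a)=Q_i(a)$ for $a<r$ and $\psi(i,r)=u_i$. Since $(j-h)!/j!\le(e/j)^h$, any $h$ specified values of $\psi$ occur with probability at most $(K/n)^h$, where $K=\max\{1/c,3e/\gamma\}$.

Put a copy of $\overline D$ on each row $\{i\}\times[r]$, and let $\Gamma$ be the image of their edges under $\psi$. Suppose that a set $T$ of $k$-sets has $\mathbb P(T\subseteq\Gamma)>0$, covers $v$ vertices and has $z$ components. Each component embeds in $\overline D$, so $|T|\le d'(v-z)$. There are at most $n^zr^v$ ways to place the components in rows. Therefore
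\[
\mathbb P(T\subseteq\Gamma)\le n^zr^v(K/n)^v\le\big((Kr)^kn^{-1/d'}\big)^{|T|}.
\]
By Theorem~\ref{thm:FKNP}, $\Hnp$ a.a.s.\ contains a possible value of $\Gamma$. The images of the rows then form a $\Kr$-factor.
\end{proof}

\section{Verification of conditions (F1) and (F2)}\label{s5}

\subsection{Minimum codegree}

\begin{lemma}\label{lem:co}
Put $a=s$ in case (ii) of Theorem~\ref{thm:co}, and $a=\max\{s,\frac k{k+1}(s+1)\}$ in case (iii). Let $q=r-s$. Then $(k-1,\alpha',d_q)$ is feasible for every $\alpha'>a/r$.
\end{lemma}

\begin{proof}
For $k=3$ we have $6\phi_q(s)=s(r-1)(2r-s-2)$.

For (F1), let $D$ be a complete $k$-partite $k$-graph on $N=r-1$ vertices, with classes as equal as possible, plus an isolated vertex. It maps to any edge, and its classes are larger than $s$. By Lemma~\ref{lem:cost}(ii), we need only $e(D)>\phi_q(s)$. In case (ii) we have $N\ge9$ and $s\le(N+1)/10$, so
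\[
e(D)\ge\frac{(N-2)(N+1)^2}{27}>\frac{N(N+1)(19N-1)}{600}\ge\phi_q(s).
\]
In case (iii) we have $e(D)\ge\pi_k\binom{r-1}k>s\binom{r-1}{k-1}\ge\phi_q(s)$.

For (F2), let $J$ have $m$ vertices, where $1/m\ll1/L\ll\eps,\alpha'-a/r,1/k$. Let $B$ consist of $L$ vertices of smallest weight, and let $w_0$ be the largest weight in $B$. Then $w\ge w_0$ outside $B$, and
\[
\sum_{x\notin B}\lambda_B(x)\ge\Big(1-\frac{k^2}L\Big)(\alpha'm-L)\ge\frac{am}r,\qquad\sum_{x\notin B}(w(x)-w_0)\le m(\bar w-w_0)+L.
\]
So some $x\notin B$ has $\lambda:=\lambda_B(x)>0$ and $\frac a\lambda(w(x)-w_0)\le r(\bar w-w_0)+\eps$. Any template that sends $j\le a/\lambda$ elements to $x$ and the others into $B$ therefore has weight at most $r\bar w+\eps$. By Lemma~\ref{lem:cost}(i), it remains to find an integer $j$ with $s\le j\le a/\lambda$, and a $(k-1)$-graph $F$ on $r-j$ vertices that has a homomorphism to the link of $x$ on $B$, such that
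\begin{equation}\label{eq:goal}
s\Delta(F)\le e(F)\qquad\text{and}\qquad je(F)\ge\phi_q(s).
\end{equation}

\textbf{Case (iii).} Let $\Lambda=\max\{\lambda,\pi_{k-1}\}$ and $j=\lfloor a/\Lambda\rfloor$. Since $s\le a\le2s$ and $\pi_{k-1}\ge2\pi_k$, we have $s\le j\le r/k^3$. Map $r-j$ points at random into $B$, or into a single edge of the link if $\Lambda>\lambda$. Averaging gives an $F$ with $e(F)\ge\Lambda\binom{r-j}{k-1}$. The first part of~\eqref{eq:goal} holds because $s(k-1)/(r-j)\le\Lambda$.

For the second part, put $Y=\binom{r-j-1}{k-1}$. As $r-1\ge(k^3-1)j$,
\[
Y\ge\Big(1-\frac{(k-1)j}{r-1}\Big)\binom{r-1}{k-1}\ge\frac{k^2+k}{k^2+k+1}\binom{r-1}{k-1}.
\]
Also $j\Lambda\ge\frac j{j+1}a\ge\frac s{s+1}a\ge\frac k{k+1}s$ and $d_q\ge\frac1k\binom{q-1}{k-1}\ge Y/k$. Hence
\[
je(F)+sd_q\ge s\Big(\frac k{k+1}+\frac1k\Big)Y\ge s\binom{r-1}{k-1},
\]
and~\eqref{eq:phi} gives $je(F)\ge\phi_q(s)$.

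\textbf{Case (ii).} Choose $i$ and $j$ as follows.
\[
\begin{array}{c|c|c|l}
\lambda&i&j&u=j/s\\\hline
(0,1/2]&2&2s&u=2\\
(1/2,2/3]&3&\lfloor3s/2\rfloor&u\ge4/3\text{ if }s\ge2\\
(2/3,3/4]&4&\lfloor4s/3\rfloor&u\ge6/5\text{ if }s\ge3\\
(3/4,1]&5&s&u=1
\end{array}
\]
The link has $\lambda L^2/2$ edges, so it contains $K_i$ by Tur\'an's theorem. Let $F$ be the $i$-partite Tur\'an graph on $r-j\ge8s$ vertices. Then $e(F)\ge\frac12\binom{r-j}2\ge s\Delta(F)$ and
\[
6e(F)\ge3(1-1/i)(r-j)^2-3i/4.
\]
Put $z=s/r\le1/10$. We have $6\phi_q(s)/s\le(2-z)r^2-37$ and $3iu/4\le8$. So~\eqref{eq:goal} follows from
\[
3(1-1/i)\,u(1-uz)^2\ge2-z.
\]
The ratio of the left side to the right increases in $u\in[1,2]$ and decreases in $z$. At $z=1/10$, for the four values of $u$ in the table, the left side is at least $1.92$, $2$, $2.09$ and $1.94$, while the right side is $1.9$.

This leaves $(i,s)\in\{(3,1),(4,1),(4,2)\}$, where $j=s$. If $s=1$, then $6e(F)\ge2(r-1)^2-3\ge(r-1)(2r-3)$. If $s=2$, then $r\ge20$ and $6e(F)\ge\frac94(r-2)^2-3\ge(r-1)(2r-4)$. So~\eqref{eq:goal} holds here too.
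\end{proof}

\subsection{Minimum vertex degree}
Let $J$ be a $k$-graph on $V$. Let $g(U)$ be the probability that a uniformly random element of $V^k$ lies in $U^k$ and is a non-edge.

Suppose that $w\ge0$ and $w(v_0)=0$, and let $w_B$ be the mean of $w$ on a set $B$. A \emph{$\gamma$-sample of length $N$ from $B$} is a sequence of length $N$ whose first $\lfloor(1-2\gamma)N\rfloor$ terms are independent uniform vertices of $B$ and whose other terms equal $v_0$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\mathbb P\big(\text{the sample has total weight at most }(1-\gamma)Nw_B\big)\ge\gamma.
\end{equation}

\begin{lemma}\label{lem:sample}
Let $1/r\ll\xi,1/k$ with $\xi\le1$, and let $0\le\Theta\le1$. Suppose that $g(U)\le\Theta\mu(U)$ for all $U\subseteq V$. Then for every $w\colon V\to\mathbb R$ there is a template with an isolated vertex, weight at most $r\bar w$ and cost at most $(\Theta+\xi)r^{k-1}/k!$.
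\end{lemma}

\begin{proof}
We may assume that $\min w=0$. We distribute one unit from each non-edge $\mathbf x\in V^k$ among its entries, giving $f_i(\mathbf x)\ge0$ to the $i$th entry, so that each vertex receives at most $\Theta|V|^{k-1}$ in total. This is possible by the max-flow min-cut theorem, since the hypothesis is exactly the Hall condition. Set $f_i=0$ on edges.

Let $\nu=\xi/(8k)$, let $\sigma$ be a $\nu$-sample of length $r$ from $V$, and let $I$ be its set of random positions. Let $D$ consist of the $k$-subsets of $I$ that are mapped onto edges. For $a\in I$, let $L(a)$ be the sum of $f_i(\sigma(a_1),\dots,\sigma(a_k))$ over all $i$ and all tuples of distinct elements of $I$ with $a_i=a$. Given $\sigma(a)$, its expectation is at most $\Theta r^{k-1}$, and changing another term of $\sigma$ changes it by at most $k^2r^{k-2}$. By McDiarmid's inequality and~\eqref{eq:markov}, some outcome has weight at most $r\bar w$ and $L(a)\le(\Theta+\nu)r^{k-1}$ for all $a\in I$.

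As $r-|I|\le3\nu r$, every $X\subseteq[r]$ then satisfies
\[
k!\,e(\overline D[X])\le\sum_{a\in X\cap I}L(a)+3k\nu r|X|^{k-1}\le(\Theta+\xi/2)r^{k-1}|X|.
\]
This gives the required ratio when $|X|\ge\xi r$. For smaller $X$, use $d_{|X|}\le|X|^{k-1}/k!$.
\end{proof}

\begin{lemma}\label{lem:ver}
Let $k\ge3$ and $1/r\ll\zeta,1/k$. Let $q$ be a positive integer such that $\beta=q/r$ satisfies $\zeta\le1-\beta^{k-1}\le\pi_k-\zeta$. Then $(1,1-\beta^{k-1},d_q)$ is feasible.
\end{lemma}

\begin{proof}
Put $s=r-q$ and $\alpha=s/r$, and choose
\[
1/r\ll\eps\ll\nu\ll\theta\ll\tau\ll\gamma\ll\zeta,1/k.
\]
Since $\pi_k\le2/k^2$, we have $\zeta/k\le\alpha\le2/k^2$ and $\beta^{k-1}\ge1-2/k^2\ge7/9$. Let $J$ be a $k$-graph on $V$ with $\hat\delta_1(J)\ge1-\beta^{k-1}$.

Let $D_0$ be a complete $k$-partite $k$-graph with classes of size $\lfloor(1-\gamma)r/k\rfloor>s$, padded to $r$ vertices with isolated vertices. As $\phi_q(s)=(1-\beta^{k-1})r^k/k!+O(r^{k-1})<e(D_0)$, its cost is less than $d_q$ by Lemma~\ref{lem:cost}(ii). This proves (F1).

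For (F2), suppose that under some $w$ every template of cost at most $d_q$ has weight greater than $r\bar w$. Then $w$ is not constant, so after an affine change we may assume that $\min w=0$ and $\bar w=1$. Mapping $D_0$ to an edge, and its isolated vertices to a vertex of weight zero, shows that
\begin{equation}\label{eq:heavy}
\text{every edge of $J$ has total weight at least }k(1+\gamma).
\end{equation}

Lemma~\ref{lem:sample} with $\xi=\eps/2$ shows that some set $U$, of measure $u=\mu(U)$, has $g(U)>(\beta^{k-1}-\eps)u$. As $g(U)\le u^k$, we have $u>\beta-\nu$. For $x\in U$, write
\[
u^{k-1}\lambda_U(x)=c+h(x),\qquad\text{where }c=u^{k-1}-\beta^{k-1}.
\]
Then $\int_Uh=u\beta^{k-1}-g(U)<\eps$. By the degree condition, $h(x)$ is at least the probability that $k-1$ uniform vertices of $V$ are not all in $U$ and form a non-edge with $x$. In particular $h\ge0$, and for uniform $\mathbf x\in V^k$,
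\begin{equation}\label{eq:cross}
\mathbb P(x_1\in U,\ \mathbf x\notin U^k,\ \mathbf x\text{ is a non-edge})<\eps.
\end{equation}

\textbf{Case 1:} $u\ge\beta+\nu$. Then $c\ge\nu$. The function $w'=\min\{w,2k\}$ also satisfies~\eqref{eq:heavy}. Averaging over the edges inside $U$ gives
\[
c\int_Uw'+2k\eps\ge\int_Uw'(c+h)\ge(1+\gamma)\int_U(c+h)\ge(1+\gamma)cu.
\]
So the mean $w_1$ of $w'$ on $U$ is at least $1+\gamma/2$, which forces $1-u\ge\gamma/3$. Let $w_2$ be the mean of $w'$ on $V\setminus U$. From $uw_1+(1-u)w_2\le1$, $w_2<w_1$ and $u\ge1/k$, we get $w_1+(k-1)w_2\le k$. However, by~\eqref{eq:cross}, a random element of $U\times(V\setminus U)^{k-1}$ is an edge with probability at least $1-\gamma/4$. Thus $w_1+(k-1)w_2\ge(1-\gamma/4)(1+\gamma)k>k$, a contradiction.

\textbf{Case 2:} $|u-\beta|<\nu$. In this case, $o(1)$ denotes a quantity tending to zero with $\nu$ when $\theta,\tau,\gamma$ are fixed. We have $\int_U\lambda_U=o(1)$, and~\eqref{eq:cross} gives $\int_{V\setminus U}(1-\lambda_U)=o(1)$. So $B=\{x\in V:\lambda_U(x)<\tau\}$ satisfies $\mu(B\triangle U)=o(1)$, and $\lambda:=\lambda_B$ differs from $\lambda_U$ by $o(1)$ everywhere. Consequently,
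\[
b:=\mu(B)=\beta+o(1),\qquad y:=\int_{V\setminus B}(1-\lambda)=o(1),
\]
and we have $\lambda\le2\tau$ on $B$ and $\lambda\ge\tau/2$ outside $B$. Let $A=\{x:\lambda(x)\ge1-\gamma\}$ and $M=V\setminus(A\cup B)$. Then $\mu(M)\le y/\gamma=o(1)$ and $\mu(A)=\alpha+o(1)$.

Put $\rho=b^{-1}\int_B\lambda$. Averaging~\eqref{eq:heavy} over the edges inside $B$ gives $\int_B\lambda\le\int_Bw\lambda$, so
\begin{equation}\label{eq:rho}
\rho\le2\tau w_B.
\end{equation}
Next, average the degree condition over $B$, counting only non-edges with at most one entry outside $B$. This gives $b^{k-1}(1-\rho)+(k-1)b^{k-2}y\le\beta^{k-1}$. By convexity, $\beta^{k-1}-b^{k-1}\le(k-1)\beta^{k-2}(\beta-b)$. Hence $\beta-b\ge(1-o(1))y-\rho$.

On $M$, define $\omega=(1+\gamma)\lambda$. Then $\tau/2\le\omega<1$ and $1-\omega\le(1-\gamma\tau/2)(1-\lambda)$. Therefore
\begin{equation}\label{eq:supply}
\mu(A)+\int_M\omega\ge1-b-(1-\gamma\tau/2)y\ge\alpha-\rho.
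\end{equation}

We now show that the vertices outside $B$ are heavy. Let $v$ be a vertex of least weight in $A$, and put $w^*=(1-\gamma)w_B$ and $j=\lfloor\theta r\rfloor$. For $x\in M$, put $j_x=\lfloor j/\omega(x)\rfloor$, so that $j\le j_x\le2\theta r/\tau$.

\begin{claim}\label{cl}
We have $sw(v)+qw^*>r$. For every $x\in M$, we also have
\[
(s-j)w(v)+j_xw(x)+(q+j-j_x)w^*>r.
\]
\end{claim}

\begin{proof}[Proof of the claim]
Put $Z=q^{k-1}/(k-1)!$, so that $d_q\ge(1/k-\gamma)Z$. Fix $x\in M$ and take a $\gamma$-sample of length $N=q+j-j_x$ from $B$. For $z\in\{v,x\}$, let $F_z$ consist of the $(k-1)$-subsets of $[N]$ whose images form an edge with $z$. More than $(1-3\gamma)q+k$ terms of the sample are random. So by McDiarmid's inequality and~\eqref{eq:markov}, some outcome has weight at most $Nw^*$ and
\[
e(F_z)\ge(1-3k\gamma)\lambda(z)Z\qquad\text{for }z\in\{v,x\}.
\]
Form a template $D$ by adding $j_x$ vertices with link $F_x$, mapped to $x$, and $s-j$ vertices with link $F_v$, mapped to $v$. It suffices to show that its cost is at most $d_q$.

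We have $j\Delta(F_x)\le2k\theta Z\le e(F_x)$. Since $j_x\lambda(x)\ge(1-2\gamma)j$, we also have, by~\eqref{eq:phi},
\[
j_xe(F_x)\ge(1-4k\gamma)jZ\ge(1-1/k+2\gamma)jZ\ge\phi_q(j).
\]
Lemma~\ref{lem:cost}(i), with $j$ in place of $s$, gives $d^*(\overline{F_x*j_x})\le d_q$. Each of the remaining $s-j$ vertices has degree in $\overline D$ at most
\[
\binom{r-1}{k-1}-e(F_v)\le(\beta^{1-k}-1+4k\gamma)Z\le\Big(\frac2{k^2-2}+4k\gamma\Big)Z\le d_q,
\]
because $2/(k^2-2)<1/k$. Adding a vertex of degree at most $d_q$ preserves the bound $d^*\le d_q$. This proves the second inequality. For the first, take $N=q$ and add only $s$ vertices with link $F_v$. The sampled part then has $d^*\le d_q$ trivially, and the same degree bound applies.
\end{proof}

Put $\tilde w=w-w^*$ and $P=(1-w^*)/\alpha$. Claim~\ref{cl} says that $\tilde w(v)=P+\kappa$ for some $\kappa>0$, and that $j_x\tilde w(x)>jP-(s-j)\kappa$ for $x\in M$. Moreover,
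\begin{equation}\label{eq:total}
\alpha P=\int_V\tilde w\ge\gamma bw_B+\mu(A)(P+\kappa)+\int_M\tilde w.
\end{equation}
If $P<0$, then $w_B>1$ and $|P|\le w_B/\alpha$. Since $\tilde w\ge-w_B$, inequality~\eqref{eq:total} gives $\gamma bw_B\le o(1)w_B$, which is false. So $0\le P\le1/\alpha$, and $\tilde w\ge\omega P-2\kappa/\theta$ on $M$. Now~\eqref{eq:supply} and~\eqref{eq:total} give
\[
\alpha P\ge\gamma bw_B+(\alpha-\rho)P+\kappa\big(\mu(A)-2\mu(M)/\theta\big)>\gamma bw_B+(\alpha-\rho)P.
\]
With~\eqref{eq:rho}, this yields $\gamma bw_B<\rho P\le2\tau w_B/\alpha$, contradicting $\tau\ll\gamma$.
\end{proof}

\section{Proof of the main theorems}\label{s6}

\subsection{Upper bounds}

\begin{lemma}[Covering Lemma]\label{lem:cov}
Let $(\ell,\alpha',d)$ be feasible, $\alpha>\alpha'$ and $\gamma>0$. There is $C$ such that, if $H$ has $n$ vertices, $\hat\delta_\ell(H)\ge\alpha$ and $p\ge Cn^{-1/d}$, then $H\cup\Hnp$ a.a.s.\ has disjoint copies of $\Kr$ that miss at most $\gamma n$ vertices.
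\end{lemma}

\begin{proof}
We may take $p=Cn^{-1/d}$ with $C\ge1$. Let $\mathcal G$ be the $r$-graph of all $r$-sets $S$ with $d^*(\overline H[S])\le d$. Take $\eta$ from Lemma~\ref{lem:super} with error $\gamma/4$, and apply Lemma~\ref{lem:reg} to $\mathcal G$ with $\eps\ll\eta,\gamma$. Let $\mathcal R$ be the $r$-graph on $[t]$ whose edges are the $\eps$-regular $r$-sets of density at least $2\eps$. At most $5\eps n^r$ edges of $\mathcal G$ are not transversals of an edge of $\mathcal R$.

We claim that $\mathcal R$ has a fractional matching $f$ of size at least $(1-\gamma/4)t/r$. Otherwise, by linear programming duality, it has a fractional vertex cover of smaller size with values in $[0,1]$. Give each vertex of $V_i$ the value at $i$, and give weight zero to $V_0$. Then $r\bar w+\gamma/4<1$, so at least $\eta n^r$ edges of $\mathcal G$ have weight less than $1$. One of them is a transversal of an edge of $\mathcal R$, a contradiction.

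Now fix a family of at least $\eps^{r+1}(n/(2T))^r$ edges of $\mathcal G$. At least a $2^{-r}$ proportion of its members contain the same number $h$ of non-edges of $H$. If $h=0$, they are already cliques. Otherwise we apply Janson's inequality to their sets of non-edges. If two of them intersect in a set $X$ containing $h'\ge1$ non-edges, then $h'\le d(|X|-1)$, so $n^{|X|}p^{h'}\ge Cn$. Thus $\mathbb EY=\Omega(n^rp^h)$ and $\Sigma=O(n^{2r}p^{2h}/(Cn))$, with constants independent of $C$. The family therefore contains a clique except with probability $e^{-\Omega(Cn)}$.

For large $C$ we can take a union bound over the $(r+1)^n$ tuples of disjoint vertex sets. So a.a.s., for every edge of $\mathcal R$, any subsets of its parts of size at least $\eps|V_1|$ have a transversal clique. For each edge $e$ of $\mathcal R$ in turn, greedily remove $\lfloor(1-\eps)f(e)|V_1|\rfloor$ transversal cliques. Each part always retains at least $\eps|V_1|$ vertices, so this succeeds. It covers at least $(1-\eps)^2(1-\gamma/4)n-O(1)\ge(1-\gamma)n$ vertices.
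\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Take $D$ and $\eta$ from Lemma~\ref{lem:super}(i). Obtain $W$ and $j$ from Lemma~\ref{lem:abs}, with $\gamma$ so small that $\hat\delta_\ell(H-W)\ge(\alpha+\alpha')/2$. Expose the random edges in two independent rounds, each with probability at least $p/2$.

By Lemma~\ref{lem:cov}, the first round a.a.s.\ gives disjoint cliques in $V(H)\setminus W$ that miss at most $j$ of its vertices. As $n-|W|\equiv j\pmod r$, we may discard cliques until the uncovered set $U$ has size exactly $j$. Since $d^*(\overline D)<d$ and $U$ is independent of the second round, Lemma~\ref{lem:abs} shows that $W\cup U$ a.a.s.\ has a $\Kr$-factor.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:co} and~\ref{thm:ver}]
By Theorem~\ref{thm:red}, we need only feasibility at a slightly smaller degree.

The triple $(\ell,\alpha',d_r)$ is feasible for every $\alpha'>0$. For (F1), let $D$ have a single edge and use Lemma~\ref{lem:cost}(ii) with $s=0$. For (F2), map the empty $k$-graph to a vertex of least weight. This gives Theorems~\ref{thm:co}(i) and~\ref{thm:ver}(iii). Lemma~\ref{lem:co} gives the rest of Theorem~\ref{thm:co}.

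In Theorem~\ref{thm:ver}(i), the number $1-(q/r)^{k-1}$ is less than $\delta$ and tends to $\delta$ as $r\to\infty$. So Lemma~\ref{lem:ver} applies with $\zeta=\min\{\delta/2,\pi_k-\delta\}$. For (ii), note that $\hat\delta_1(J)\ge\delta'$ implies $g(U)\le(1-\delta')\mu(U)$ for all $U$. Choose $\delta'<\delta$ and $\xi$ with $1-\delta'+\xi<(1+\eps)(1-\delta)$. For large $r$, Lemma~\ref{lem:sample} shows that $(1,\delta',(1+\eps)d_q)$ is feasible.
\end{proof}

\subsection{Lower bounds}
In every construction, $V(H)$ is partitioned into $A$ and $B$ with $|B|=\lfloor bn\rfloor$, for a constant $b\in(0,1)$.

\begin{lemma}\label{lem:low}
Suppose that $d^*(\overline H[S])\ge d>0$ for every $r$-set $S$ with $|S\cap B|\ge br$. Then, for some $c>0$ and all $p\le cn^{-1/d}$, a.a.s.\ $H\cup\Hnp$ has no $\Kr$-factor.
\end{lemma}

\begin{proof}
Since $\lceil br\rceil-1<br$, any factor has at least $N=\lceil\gamma n\rceil$ cliques $S$ with $|S\cap B|\ge br$, where $\gamma=\gamma(b,r)>0$. Each contains a set $X$ with $2\le|X|\le r$ and $e(\overline H[X])\ge d(|X|-1)$, all of whose non-edges lie in $\Hnp$. For $c\le1$, the expected number of such sets $X$ is at most $rcn$. So the expected number of families of $N$ disjoint such sets is at most $(rcn)^N/N!\le(erc/\gamma)^N$. This tends to zero if $c$ is small.
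\end{proof}

Let $H$ consist of all $k$-sets that meet $A$, with $b=1-\alpha$ or $b=\beta_\delta$. It satisfies the respective degree condition, and Lemma~\ref{lem:low} applies with $d=d_{\lceil br\rceil}$. This completes the proofs of Theorems~\ref{thm:co} and~\ref{thm:ver}.

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
An $r$-set $S$ spanning fewer than $\phi_q(r-q)$ edges has $d^*(\overline H[S])>d_q$. We combine this with Lemma~\ref{lem:low} in (i) and (ii).

(i) Take $a<1/2$ slightly larger than $2\alpha$, and let $b=1-a$. Order the vertices with $A$ first. Each $x\in A$ independently gives the later vertices a uniformly random $2$-colouring. For $y,z$ later than $x$, let $xyz$ be an edge if $y$ and $z$ receive different colours from $x$ and lie both in $A$ or both in $B$. Inside $A$, this is the construction of Czygrinow and Nagle~\cite{CN}. By Chernoff's inequality, some outcome has all codegrees at least $(a/2-o(1))n\ge\alpha n$.

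An $r$-set with $ur\le ar$ vertices in $A$ spans at most
\[
ur\cdot\frac{(r-ur)^2}4+\sum_{i<ur}\frac{i^2}4\le f(u)\frac{r^3}6
\]
edges, where $f(u)=\frac32u(1-u)^2+\frac12u^3$. We have $f'(u)=\frac32(1-2u)^2\ge0$ and
\[
f(2\alpha)-(2\alpha-\alpha^2)=\alpha(1-11\alpha+16\alpha^2)<0.
\]
So $f(u)\le f(a)<2\alpha-\alpha^2$ if $a$ is close enough to $2\alpha$. As $\phi_q(r-q)=(2\alpha-\alpha^2)r^3/6+O(r^2)$, the assertion follows.

(ii) Let $m=(k-1)\binom{k-1}2$ and $\lambda=\prod_{i=1}^{k-2}(1-i/m)$. Then
\[
1-\frac1{k-1}<\lambda\le e^{-1/(k-1)}<1-\frac1k.
\]
Put $\eps_k=1-(1-\lambda)(k-1)>0$, so that $\alpha r<\lambda(s+1)$. Choose $a$ with $\alpha/\lambda<a<(s+1)/r$, and let $b=1-a$. Each $x\in A$ independently gives $B$ a uniformly random $m$-colouring, and forms an edge with every $(k-1)$-subset of $B$ whose colours are distinct. Add all $k$-sets with at least two vertices in $A$. Some outcome has all codegrees at least $(\lambda a-o(1))n\ge\alpha n$.

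An $r$-set with at least $br$ vertices in $B$ has at most $s$ vertices in $A$. It therefore spans at most $s\lambda r^{k-1}/(k-1)!+O(r^{k-2})$ edges. For large $r$, this is less than $\phi_q(s)=s(1-1/k)r^{k-1}/(k-1)!+O(r^{k-2})$.

(iii) Let $z=(1-\pi_k)^{1/(k-1)}$ and $b_0=\beta_\delta/z<1$. The integer $(kz)^{k-1}=k^{k-1}-(k-1)!$ lies strictly between $(k-1)^{k-1}$ and $k^{k-1}$, so $z$ is irrational. Hence $1,b_0,\beta_\delta$ are rationally independent for all but countably many $\delta$. Put $h=\lceil b_0r\rceil$. By Kronecker's theorem, there is a sequence of $r\to\infty$ along which $h-b_0r\to1$ and $q-\beta_\delta r\to0$.

For such an $r$, choose $b<b_0$ with $\lceil br\rceil=h$. Let $H$ consist of all $k$-sets meeting $A$ and a complete $k$-partite $k$-graph on $B$ with classes as equal as possible. The degree condition holds because $(1-\pi_k)b^{k-1}<1-\delta$. Any $h$ vertices of $B$ span at most $(h/k)^k$ edges, so Lemma~\ref{lem:low} applies with $d=d_h-(h/k)^k/(h-1)$. With $K=\binom k2-1$, we have
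\[
k!\,d=(zh)^{k-1}-(K+\pi_k)h^{k-2}+O(r^{k-3}),\qquad k!\,d_q=q^{k-1}-Kq^{k-2}+O(r^{k-3}).
\]
Along our sequence, $k!(d-d_q)/(b_0r)^{k-2}$ therefore tends to
\[
(k-1)z^{k-1}-K(1-z^{k-2})-\pi_k\ge(k-1)(1-\pi_k)-\binom k2\pi_k>0.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

We have not determined the threshold at every minimum degree. Proposition~\ref{prop:limits} shows that the direct analogue of Theorem~\ref{thm:HMT} is not the answer. A complete answer would also locate the degree above which no random edges are needed, which is the open hypergraph Hajnal--Szemer\'edi problem.

Three more specific questions remain. For $3$-graphs and large cliques, the codegree density at which the space barrier first ceases to be extremal lies between $1/10$ and $0.108$, and we do not know its value. For $k\ge4$ we have not optimized the bound $s\le\pi_kr/k^3$, and we do not know the threshold when $1\le s\le k-1$ and $s<\alpha r\le\frac k{k+1}(s+1)$. Finally, at the transition points our results only place the threshold between its values on the two adjacent intervals.

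\end{document}
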